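# A short proof of the large-sample theory for seasonal long-memory aggregate time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Tsai (2012) derived a limiting model for aggregates of a seasonal long-memory process. Their main theorem states that the maximum Whittle likelihood estimator of this model is consistent, unknown orders of differencing included, and asymptotically normal. We give a short, self-contained proof. One Fejér integral, taken at one frequency at a time, is combined with Bessel's inequality to replace the normalized periodogram by independent exponential variables. One orthogonal projection then disposes of all wrong orders of differencing together. The argument allows arbitrary initial values and a weaker condition on the truncation parameter.

*Keywords:* asymptotic normality; Bartlett approximation; consistency; order of differencing; seasonal long memory; Whittle likelihood

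## 1. Introduction

A series recorded every minute and summed over half hours loses its fastest fluctuations, but keeps its daily and weekly persistence. Chan and Tsai [3] made this precise for Seasonal AutoRegressive Fractionally Integrated Moving-Average (SARFIMA) processes. They found the limiting spectral density of the aggregates and established the large-sample properties of its Whittle estimator. Two features make the estimation problem delicate. The density has poles at several frequencies. Also, the orders of regular and seasonal differencing are estimated, so the likelihood must be controlled for series that are under-differenced at some frequencies and over-differenced at others.

Both features have a substantial literature. Hannan [7] developed Whittle estimation under short memory, and Fox and Taqqu [4] treated Gaussian long memory. Poles away from the origin were studied by Hosoya [8], Giraitis, Hidalgo and Robinson [5] and Tsai, Rachinger and Lin [15]. Velasco and Robinson [16] and Shao [14] allowed non-stationarity. Closest to the present approach are Robinson [13] and Giraitis and Koul [6], who compared the periodogram of the data with that of white noise, a device known as the Bartlett approximation.

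Our aim is to prove the theorem of [3] from textbook facts: the spectral representation, the formula for Gaussian fourth moments, Bessel's inequality and Lyapunov's central limit theorem. Two observations make this possible. First, the Bartlett approximation needs no estimate of the covariance between different frequencies, because Bessel's inequality bounds the relevant terms all at once. Second, the end effects of wrong differencing lie in a non-random space of bounded dimension. They can be projected out, however large they are.

Section 2 fixes the notation for the SARFIMA model, and Section 3 states the limit of its aggregates. The estimator and the main theorem appear in Section 4. Section 5 compares the proof with earlier methods and identifies the ideas borrowed from them, and Section 6 concludes. The Appendix contains complete proofs of both theorems of [3].

## 2. The SARFIMA model

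Fix integers $1\le z_1<\cdots<z_c$ and $m\ge2$. Let $R=(r,R_1,\ldots,R_c)$ be a vector of non-negative integers and $B$ the backward shift. Put $D=D_1+\cdots+D_c$ and

$$
A(\omega)=\prod_{j=1}^c\Big|\sin\frac{z_j\omega}{2}\Big|^{-2D_j}\left|\frac{\Theta_j(e^{iz_j\omega})}{\Phi_j(e^{iz_j\omega})}\right|^2 .
$$

The polynomials $\Phi_j,\Theta_j$ have constant term 1 and no zeros in the closed unit disc; we call this the root condition.

A series $\{Y_t\}$ follows the SARFIMA model with periods $mz_1,\ldots,mz_c$ if $V_t=(1-B)^r\prod_j(1-B^{mz_j})^{R_j}Y_t$ is stationary with spectral density

$$
4^{-D}\,|2\sin(\lambda/2)|^{-2d}A(m\lambda)\,g(\lambda). \tag{1}
$$

Here $g$ is the continuous, positive spectral density of the regular ARMA part. Throughout,

$$
0\le D_j<\tfrac12,\qquad 0\le d+D<\tfrac12,\qquad \tau:=2r+2d+2>1. \tag{2}
$$

The first two constraints are those of [3]. The third is needed for the limiting model to be defined, since it is equivalent to the convergence of

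$$
H(\omega)=\sum_{k=-\infty}^{\infty}|\omega+2\pi k|^{-\tau}.
$$

## 3. Aggregates and their limiting spectral density

Write $X_t^m=Y_{m(t-1)+1}+\cdots+Y_{mt}$ and $\Delta_R(x)=(1-x)^r\prod_j(1-x^{z_j})^{R_j}$.

**Theorem 1** (Chan and Tsai [3]). *Let $\{Y_t\}$ follow the SARFIMA model.*

*(a) The spectral density of $\{\Delta_R(B)X_t^m\}$ on $(-\pi,\pi]$ is*

$$
f_m(\omega)=\frac{4^{-D}}{m}\Big|2\sin\frac\omega2\Big|^{2r+2}A(\omega)\sum_k\Big|2\sin\frac{\lambda_k}{2}\Big|^{-\tau}g(\lambda_k), \tag{3}
$$

*where $\lambda_k=(\omega+2\pi k)/m$ and the sum is over the $m$ integers $k$ with $-\pi<\lambda_k\le\pi$.*

*(b) As $m\to\infty$, $f_m/\int_{-\pi}^{\pi} f_m$ converges, pointwise off the poles, to $f^*/\int_{-\pi}^{\pi} f^*$, where*

$$
f^*(\omega)=|\sin(\omega/2)|^{2r+2}A(\omega)H(\omega).
$$

## 4. The spectral maximum likelihood estimator and its limit theory

Let $\theta$ consist of $d$, the $D_j$, the coefficients of the $\Phi_j$ and $\Theta_j$, and a scale parameter $\sigma^2$. As in [3], $D_1$ is fixed at zero if $z_1=1$. The model density is $f(\omega;\theta,R)=\sigma^2f^*(\omega)$. Its poles lie in the set

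$$
S=\bigcup_{j}(2\pi/z_j)\mathbb Z .
$$

The computable version $\tilde f$ of $f$ is obtained on $[-\pi,\pi]$ by replacing $H$ with

$$
H_M(\omega)=\sum_{|k|\le M}|\omega+2\pi k|^{-\tau}+\frac{(2\pi M-\omega)^{1-\tau}+(2\pi M+\omega)^{1-\tau}}{2\pi(\tau-1)} .
$$

Each component of $R$ ranges over $\{0,\ldots,K\}$. The data are $X_{1-\delta},\ldots,X_N$, where $\delta=K(1+z_1+\cdots+z_c)$. Define

$$
J_R(\omega)=(2\pi N)^{-1/2}\sum_{t=1}^N e^{it\omega}\Delta_R(B)X_t .
$$

Let $\Omega_N$ be the set of Fourier frequencies $2\pi k/N$ in $(0,\pi)\setminus S$, and let $n=N/2+O(1)$ be its size. For a function $b$, write

$$
\langle b\rangle_N=\frac1n\sum_{\omega\in\Omega_N}b(\omega),\qquad \langle b\rangle=\frac1\pi\int_0^\pi b(\omega)\,d\omega .
$$

The spectral maximum likelihood estimator $(\hat\theta,\hat R)$ minimizes

$$
\tilde L_N(\theta,R)=\big\langle\log\tilde f+|J_R|^2/\tilde f\big\rangle_N .
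$$

Denote the true parameter by $(\theta_0,R_0)$ and its density by $f_0$. The setting is as follows.

* **(A1)** For each $R$, $\theta$ ranges over a compact set on which $\sigma^2>0$, (2) and the root condition hold. The point $\theta_0$ is interior to the set for $R_0$.
* **(A2)** The values $\Delta_{R_0}(B)X_t$, $1\le t\le N$, are sampled from a stationary Gaussian process with spectral density $f_0$.
* **(A3)** The true parameter is identifiable: no other candidate has both $\Delta_R=\Delta_{R_0}$ and $f=f_0$.

**Theorem 2.** *Assume (A1)–(A3), and let $M\to\infty$ as $N\to\infty$.*

*(a) $P(\hat R=R_0)\to1$, and $\hat\theta\to\theta_0$ in probability.*

*(b) Let $v(\omega)$ be the gradient of $\log f(\omega;\theta,R_0)$ in $\theta$ at $\theta_0$, and let*

$$
\Gamma=\frac1{4\pi}\int_{-\pi}^{\pi}v(\omega)v(\omega)'\,d\omega
$$

*be invertible. If $\sqrt N M^{-\gamma}\to0$ for some $\gamma<2r_0+2d_0+2$, then $\sqrt N(\hat\theta-\theta_0)$ converges in distribution to $\mathcal N(0,\Gamma^{-1})$.*

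**Remark 1.** Theorem 2 of [3] is the case $\gamma=2r_0+2d_0+1$. Nothing is assumed here about the initial values $X_{1-\delta},\ldots,X_0$.

**Remark 2.** Identifiability is taken as given in Section 2 of [3], and the statement of the theorem there presupposes that $\Gamma$ is invertible. No estimator can be consistent at two parameter values that describe the same process. We display (A3) because conditions on the roots do not always imply it. For example, take $(z_1,z_2)=(2,4)$, $\Phi_1(x)=1-a_1x^2$ and $\Phi_2(x)=1-a_2x$. Exchanging $a_1$ and $a_2$ leaves $f$ unchanged.

**Remark 3.** The sum in [3] is written over all Fourier frequencies in $(0,\pi)$. If one of them falls on a pole, its term is infinite and must be left out. The definition of $\Omega_N$ records this convention. It affects a bounded number of terms, and none when no Fourier frequency in $(0,\pi)$ lies in $S$.

## 5. Comparison with earlier methods of proof

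The proofs for [3] are deferred there to the appendix of a companion report, which we have not seen. Our comparison is therefore with the methods of the papers cited below.

One route to asymptotic normality treats the score as a Toeplitz quadratic form, as in Fox and Taqqu [4]. A recent version, due to Ben Hariz, Bui and Esstafa [2], concerns one pole at the origin. It uses the fourth moment theorem, a trace estimate for an integral operator and a Schur test.

The other route is the Bartlett approximation. Giraitis and Koul [6, Lemma 2.1] obtain an error of the same order as in Lemma 3 below, for linear processes that need not be Gaussian. They allow a singularity only at the origin. Their proof relies on covariance bounds for all pairs of frequencies, whose derivation is referred to a monograph. Here those bounds and the resulting double sums are replaced by the single line (7), and the only central limit theorem needed is the one for independent summands.

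For unknown orders of integration, Velasco and Robinson [16] taper the data and Shao [14] corrects the periodogram. Both devices change the estimator. Hualde and Robinson [9], working in the time domain, divide the parameter space into regions that need different arguments. Here Lemma 4 covers every $R$ at once, without any moment or limit calculation for a non-stationary series.

Several ingredients are borrowed.

* The Fejér bound (6) is a version of the one-frequency case of Robinson [12, Theorem 2]; see Arteche and Robinson [1] for seasonal poles.
* The inequality $(\sqrt y-1)^2\le|y-1|$ is used similarly in [2], as is an $L^2$ bound that removes one frequency variable.
* The end-effect identity (8) is familiar from Phillips [10] and from Pintelon, Schoukens and Vandersteen [11], who treat the end effects as finitely many nuisance parameters.
* The compactness argument is that of Wald [17]. Bounding the Whittle objective from below by a regularized one goes back to Hannan [7].

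What this paper adds is the use of (7) and of the projection in Lemma 4 to reduce the whole theorem to (6).

## 6. Concluding remarks

The proof uses little of the special form of the aggregate model. It needs poles of power type at rational multiples of $\pi$, the bounds of Lemma 1, and identifiability. Gaussianity makes the white-noise ordinates independent and gives the variance formula (7). For non-Gaussian innovations, fourth cumulants would enter and a central limit theorem for quadratic forms would be needed.

## Appendix: Proofs

### A.1. Proof of Theorem 1

Let $P(x)=1+x+\cdots+x^{m-1}$. Since $1-B^m=P(B)(1-B)$, the differenced aggregate at time $t$ is the value of $P(B)^{r+1}V$ at time $mt$. Sampling at multiples of $m$ turns a spectral density $\varphi$ into $m^{-1}\sum_k\varphi(\lambda_k)$. Now (3) follows from (1), because $|P(e^{i\lambda_k})|=|\sin(\omega/2)/\sin(\lambda_k/2)|$ and $A(m\lambda_k)=A(\omega)$.

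For (b), note that $|2m\sin(\lambda_k/2)|$ tends to $|\omega+2\pi k|$ and is at least $(2/\pi)|\omega+2\pi k|$. By dominated convergence of the series, $m^{1-\tau}f_m\to4^{r+1-D}g(0)f^*$, and $m^{1-\tau}f_m$ is bounded by a fixed multiple of $f^*$. The function $f^*$ is integrable, being bounded by a multiple of the $k=0$ term of (3) for any fixed $m$. Hence the integrals converge too. ∎

### A.2. Elementary bounds

Below, $C$ denotes constants that do not depend on $N$, $M$ or $\omega$. Let $\rho(\omega)$ be the distance from $\omega$ to $S$, and put $\ell=\log(4\pi/\rho)\ge1$.

**Lemma 1.** *Fix $R$ and a closed ball of values of $\theta$ on which $\sigma^2>0$, $\tau>1$ and the root condition hold. The following bounds are uniform on the ball.*

*(a) $\log f$ and its $\theta$-derivatives of order at most three are $O(\ell)$, and $\partial_\omega\log f=O(1/\rho)$.*

*(b) For $\nu\in S$, $f(\omega)\asymp|\omega-\nu|^{-\alpha_\nu}$ on bounded sets that stay away from $S\setminus\{\nu\}$. Here $\alpha_\nu=2(d+D)$ if $\nu\in2\pi\mathbb Z$, and $\alpha_\nu=2\sum_{j:\,z_j\nu\in2\pi\mathbb Z}D_j$ otherwise.*

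*(c) On $[-\pi,\pi]\setminus S$, $\log(\tilde f/f)$ and its $\theta$-gradient are $O(M^{-\tau}\log M)$.*

*Proof.* By periodicity we may take $|\omega|\le\pi$. Put

$$
G=|\omega|^\tau H=1+|\omega|^\tau\sum_{k\ne0}|\omega+2\pi k|^{-\tau}\ \ge 1 .
$$

The last series is smooth in $(\omega,\tau)$. As $\tau>1$, the function $G$, its first $\omega$-derivative and each of its $\tau$-derivatives are bounded. Parts (a) and (b) can now be read from

$$
\log f=-2d\log|\omega|-2\sum_jD_j\log|\sin(z_j\omega/2)|+\log G+(\text{a smooth function of }\omega,\theta).
$$

For (c), $H-H_M$ is the sum over both signs of $\sum_{k>M}\varphi(k)-\int_M^\infty\varphi$, where $\varphi(x)=(2\pi x\pm\omega)^{-\tau}$. Each such difference is at most $\int_M^\infty|\varphi'|$ in absolute value. The same argument applies to $\partial_\tau\varphi$. So $H-H_M$ and its $\tau$-derivative are $O(M^{-\tau}\log M)$. Finally, $\tilde f/f=1-(H-H_M)|\omega|^\tau/G$. ∎

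Let $\bar z=z_1\cdots z_c$. The sets $\Omega_N$ and $S$ are disjoint subsets of the lattice $\{2\pi k/(N\bar z):k\in\mathbb Z\}$. Therefore

$$
\rho\ge\frac{2\pi}{N\bar z}\ \text{ on }\Omega_N,\qquad \langle1/\rho\rangle_N=O(\log N). \tag{4}
$$

It follows that

$$
\langle b\rangle_N\to\langle b\rangle\quad\text{if $b$ is continuous off $S$ and $b=O(\rho^{-3/4})$.} \tag{5}
$$

Indeed, for $\omega\in\Omega_N$ we have $\rho\le(1+\bar z)\rho(\omega)$ on the cell $(\omega-2\pi/N,\omega]$. The step functions equal to $b(\omega)$ on these cells are thus dominated by $C\rho^{-3/4}$, and they converge to $b$ almost everywhere on $(0,\pi)$.

Call a real function $b$ a *weight* if it is continuous off $S$ and $b=O(\rho^{-1/4})$. For a weight, (4) gives $\beta:=\max_{\Omega_N}|b|=O(N^{1/4})$. Sums without an index run over $\Omega_N$.

### A.3. Reduction to independent variables

Put $Z=J_{R_0}/\sqrt{f_0}$.

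**Lemma 2.** *There are complex variables $W(\omega)$, $\omega\in\Omega_N$, jointly Gaussian with $Z$, whose real and imaginary parts are all independent $\mathcal N(0,\frac12)$, such that*

$$
\sum E|Z-W|^2+\sum\big|E|Z|^2-1\big|=O(\log^2N).
$$

*Proof.* A constant has zero Fourier transform on $\Omega_N$, so we may assume that the process in (A2) is centered. Write its spectral representation as $\int e^{-it\lambda}\sqrt{f_0(\lambda)}\,\zeta(d\lambda)$, where $E|\zeta(d\lambda)|^2=d\lambda$. Since $f_0$ is even and positive, $\varepsilon_t=\int e^{-it\lambda}\zeta(d\lambda)$ is real Gaussian white noise of variance $2\pi$. Set

$$
W(\omega)=(2\pi N)^{-1/2}\sum_{t=1}^Ne^{it\omega}\varepsilon_t .
$$

The orthogonality of sines and cosines at Fourier frequencies gives the stated law.

The Fejér kernel $F_N(u)=(2\pi N)^{-1}|\sum_{t=1}^Ne^{itu}|^2$ has integral 1 over $[-\pi,\pi]$, and there it is at most $C\min\{N,1/(Nu^2)\}$. Fix $\omega\in\Omega_N$, and write $\rho=\rho(\omega)$ and $y(u)=f_0(\omega+u)/f_0(\omega)$. Then

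$$
E|Z|^2-1=\int_{-\pi}^\pi F_N\,(y-1)\,du,\qquad E|Z-W|^2=\int_{-\pi}^\pi F_N\,(\sqrt y-1)^2\,du .
$$

In view of (4) and the inequality $(\sqrt y-1)^2\le|y-1|$, it suffices to prove

$$
\int_{-\pi}^{\pi}F_N\,|y-1|\,du\le\frac{C\log N}{N\rho}. \tag{6}
$$

The exponents of $f_0$ satisfy $0\le\alpha_\nu<1$, by (2) and the integrability of $f_0$. Let $\kappa=\pi/(2\bar z)$. Three ranges cover the integral.

*Range $|u|\le\rho/2$.* Lemma 1(a) gives $|\log y|\le C|u|/\rho$, and hence $|y-1|\le C|u|/\rho$. Also $\int|u|F_N\,du\le CN^{-1}\log N$.

*Range $\rho/2<|u|\le\kappa$.* Let $\nu$ be a point of $S$ nearest to $\omega$. All other points of $S$ are at least $2\kappa$ from $\omega$, so Lemma 1(b) gives $y\le C(\rho/|\omega+u-\nu|)^{\alpha_\nu}$. After the substitution $u=(\omega-\nu)t$, the contribution is at most

$$
\frac C{N\rho}\int_{|t|>1/2}\frac{1+|1+t|^{-\alpha_\nu}}{t^2}\,dt\le\frac C{N\rho}.
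$$

*Range $|u|>\kappa$.* Here $F_N\le C/N$. As $f_0$ is integrable and $1/f_0$ is bounded, the contribution is at most $C/N$. ∎

**Lemma 3.** *For every weight $b$,*

$$
E\Big|\sum b\,(|Z|^2-|W|^2)\Big|\le C\beta\log^2N .
$$

*Consequently, $\sqrt n\,\langle b(|Z|^2-1)\rangle_N\to\mathcal N(0,\langle b^2\rangle)$ in distribution, and $\langle b|Z|^2\rangle_N\to\langle b\rangle$ in probability.*

*Proof.* List the real and imaginary parts of $W$ as $w_1,\ldots,w_{2n}$, and those of $b(Z-W)$, in the same order, as $\xi_1,\ldots,\xi_{2n}$. Then

$$
Q:=\sum b\,(|Z|^2-|W|^2)=\sum b\,|Z-W|^2+2\sum_kw_k\xi_k .
$$

By Lemma 2, both $|EQ|$ and the $L^1$ norm of the first term on the right are $O(\beta\log^2N)$. It remains to bound the variance of the second term.

Put $c_{kl}=E(w_k\xi_l)$. For centered, jointly Gaussian variables,

$$
\operatorname{Cov}(w_k\xi_k,w_l\xi_l)=E(w_kw_l)E(\xi_k\xi_l)+c_{kl}c_{lk}.
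$$

The variables $\sqrt2\,w_k$ are orthonormal, so Bessel's inequality gives $\sum_kc_{kl}^2\le\frac12E\xi_l^2$. Hence

$$
\operatorname{Var}\Big(\sum_kw_k\xi_k\Big)\le\frac12\sum_kE\xi_k^2+\sum_{k,l}c_{kl}^2\le\sum_kE\xi_k^2 . \tag{7}
$$

The right side is $O(\beta^2\log^2N)$ by Lemma 2. Since $E|Q|\le|EQ|+E|Q-EQ|$, the first claim follows.

As $\beta\log^2N=o(\sqrt n)$, we may replace $|Z|^2$ by $|W|^2$ in the two limits. The $|W|^2$ are independent exponential variables with mean and variance 1. By (5), $\langle b^2\rangle_N\to\langle b^2\rangle$ and $\langle|b|^3\rangle_N=O(1)$, so Lyapunov's theorem gives the normal limit. That limit and (5) give the last claim. ∎

### A.4. Arbitrary orders of differencing

For any $R$, put

$$
\psi(\omega)=\frac{\Delta_R(e^{i\omega})}{\Delta_{R_0}(e^{i\omega})},\qquad Z_R=\frac{J_R}{\psi\sqrt{f_0}} .
$$

The function $\psi$ is finite and non-zero off $S$.

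**Lemma 4.** *For every $R$ and every weight $b\ge0$, $\ \langle b|Z_R|^2\rangle_N\ge\langle b\rangle-o_p(1)$.*

*Proof.* Let $x=e^{i\omega}$ with $\omega\in\Omega_N$, so that $x^N=1$. For $0\le k\le\delta<N$,

$$
\sum_{t=1}^Nx^tX_{t-k}=x^k\sum_{t=1}^Nx^tX_t+\sum_{t=1}^kx^t(X_{t-k}-X_{N+t-k}). \tag{8}
$$

Thus $J_R=\Delta_R(x)J+p_R(x)$, where $J$ is the transform of the undifferenced data and $p_R$ is a random polynomial of degree at most $\delta$. Eliminating $J$ gives

$$
Z_R-Z=\frac{\Delta_{R_0}(x)p_R(x)-\Delta_R(x)p_{R_0}(x)}{\Delta_R(x)\sqrt{f_0}} .
$$

The numerator has degree at most $2\delta$, and the denominator is not random. So the vector $\sqrt b\,(Z_R-Z)$ lies in a non-random subspace of $\mathbb C^n$ of dimension at most $2\delta+1$. Let $\Pi$ be the orthogonal projection onto that subspace. Then

$$
\|\sqrt b\,Z_R\|^2\ge\|(I-\Pi)\sqrt b\,Z_R\|^2=\|\sqrt b\,Z\|^2-\|\Pi\sqrt b\,Z\|^2 .
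$$

The vector $W$ has identity covariance, so $E\|\Pi\sqrt b\,W\|^2\le\beta(2\delta+1)$. By Lemma 2,

$$
E\|\Pi\sqrt b\,Z\|^2\le2\beta(2\delta+1)+2\beta\sum E|Z-W|^2=o(n).
$$

Divide by $n$ and apply Lemma 3. ∎

### A.5. Proof of Theorem 2

**(a)** By Lemma 1, (5) and Lemma 3, $\tilde L_N(\theta_0,R_0)$ converges in probability to $\Lambda:=\langle\log f_0\rangle+1$. Fix any other candidate $(\theta,R)$, with density $f$. Put $q=|\psi|^2f_0/f$, so that $|J_R|^2/f=q|Z_R|^2$.

We first check that $q\not\equiv1$. Otherwise $f/|\Delta_R|^2=f_0/|\Delta_{R_0}|^2$, and we compare the orders of the poles using Lemma 1(b). At $2\pi/z_j$, with $z_j>1$, half the order on the left is $\sum_{l:\,z_j\mid z_l}(R_l+D_l)$. Taking $j=c,c-1,\ldots$ in turn shows that $R_j+D_j$, and hence its integer part $R_j$, has the true value whenever $z_j>1$. At zero, half the order has integer part $r+\sum_jR_j$, which therefore also has the true value. So $\Delta_R=\Delta_{R_0}$ and $f=f_0$, contrary to (A3).

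Since $\int_0^\pi\log|1-e^{iz\omega}|\,d\omega=0$ for positive integers $z$, we have $\langle\log|\psi|\rangle=0$. As $q$ is continuous off $S$, it follows that

$$
\langle\log f\rangle+\langle q\rangle-\Lambda=\langle q-1-\log q\rangle\in(0,\infty].
$$

The bounded weights $b_\epsilon=\min(qe^{-\epsilon\ell},1/\epsilon)$ increase to $q$ as $\epsilon\downarrow0$. By monotone convergence we can fix $\epsilon>0$ such that

$$
\Lambda':=\langle\log f-\epsilon\ell\rangle+\langle b_\epsilon\rangle>\Lambda .
$$

By Lemma 1(a) and (c), $\theta$ has a neighborhood $\mathcal U$ such that $|\log\tilde f(\cdot\,;\theta',R)-\log f|\le\epsilon\ell$ for all $\theta'\in\mathcal U$ and all large $N$. Then (5) and Lemma 4 give

$$
\inf_{\theta'\in\mathcal U}\tilde L_N(\theta',R)\ge\langle\log f-\epsilon\ell\rangle_N+\langle b_\epsilon|Z_R|^2\rangle_N\ge\Lambda'-o_p(1).
$$

So, with probability tending to one, $\mathcal U\times\{R\}$ contains no minimizer. For any $a>0$, the candidates with $R\ne R_0$ or $|\theta-\theta_0|\ge a$ form a compact set, which finitely many such neighborhoods cover. This proves (a).

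**(b)** By (a) we may fix $R=R_0$. Write $\partial$ for differentiation in $\theta$, and put

$$
L_N(\theta)=\big\langle\log f+(f_0/f)|Z|^2\big\rangle_N,\qquad \eta=\log(\tilde f/f).
$$

Then $\tilde L_N-L_N=\langle\eta+(e^{-\eta}-1)(f_0/f)|Z|^2\rangle_N$.

Using Lemma 1(a), choose a closed ball about $\theta_0$, inside the parameter set, on which $\tau>\gamma$ and $f_0/f\le e^{\ell/8}$. Since $\ell^3e^{\ell/8}=O(\rho^{-1/4})$, Lemma 1(a) and (c) give, uniformly on this ball,

$$
|\partial^3L_N|\le CT_N,\qquad|\partial(\tilde L_N-L_N)|\le CM^{-\gamma}T_N, \tag{9}
$$

where $T_N=\langle\rho^{-1/4}(1+|Z|^2)\rangle_N$. By (5) and Lemma 3, $T_N=O_p(1)$.

At $\theta_0$, the entries of $v$, $vv'$ and $\partial^2\log f$ are weights. Also $\langle vv'\rangle=2\Gamma$ and $N/n\to2$. Lemma 3 and the Cramér–Wold device therefore yield

$$
\sqrt N\,\partial L_N(\theta_0)=-\sqrt N\,\big\langle v(|Z|^2-1)\big\rangle_N\ \xrightarrow{d}\ \mathcal N(0,4\Gamma),
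$$

$$
\partial^2L_N(\theta_0)=\big\langle vv'|Z|^2-(\partial^2\log f)(|Z|^2-1)\big\rangle_N\ \xrightarrow{p}\ 2\Gamma .
$$

With probability tending to one, $\hat\theta$ is interior to the ball, and so $\partial\tilde L_N(\hat\theta,R_0)=0$. Taylor's formula, (9) and part (a) then give

$$
0=\sqrt N\,\partial L_N(\theta_0)+\{2\Gamma+o_p(1)\}\sqrt N(\hat\theta-\theta_0)+O_p(\sqrt NM^{-\gamma}).
$$

The last term is $o_p(1)$. Hence $\sqrt N(\hat\theta-\theta_0)$ is asymptotically normal with mean zero and covariance matrix $(2\Gamma)^{-1}4\Gamma(2\Gamma)^{-1}=\Gamma^{-1}$. ∎

## References

[1] Arteche, J. and Robinson, P.M. (2000). Semiparametric inference in seasonal and cyclical long memory processes. *J. Time Ser. Anal.* **21** 1–25.

[2] Ben Hariz, S., Bui, D.-Q. and Esstafa, Y. (2026). Quantitative central limit theorem for an integrated periodogram via the fourth moment theorem. arXiv:2604.00642.

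[3] Chan, K.-S. and Tsai, H. (2012). Inference of seasonal long-memory aggregate time series. *Bernoulli* **18** 1448–1464.

[4] Fox, R. and Taqqu, M.S. (1986). Large-sample properties of parameter estimates for strongly dependent stationary Gaussian time series. *Ann. Statist.* **14** 517–532.

[5] Giraitis, L., Hidalgo, J. and Robinson, P.M. (2001). Gaussian estimation of parametric spectral density with unknown pole. *Ann. Statist.* **29** 987–1023.

[6] Giraitis, L. and Koul, H.L. (2013). On asymptotic distributions of weighted sums of periodograms. *Bernoulli* **19** 2389–2413.

[7] Hannan, E.J. (1973). The asymptotic theory of linear time-series models. *J. Appl. Probab.* **10** 130–145.

[8] Hosoya, Y. (1997). A limit theory for long-range dependence and statistical inference on related models. *Ann. Statist.* **25** 105–137.

[9] Hualde, J. and Robinson, P.M. (2011). Gaussian pseudo-maximum likelihood estimation of fractional time series models. *Ann. Statist.* **39** 3152–3181.

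[10] Phillips, P.C.B. (1999). Discrete Fourier transforms of fractional processes. Cowles Foundation Discussion Paper 1243, Yale Univ.

[11] Pintelon, R., Schoukens, J. and Vandersteen, G. (1997). Frequency domain system identification using arbitrary signals. *IEEE Trans. Automat. Control* **42** 1717–1720.

[12] Robinson, P.M. (1995). Log-periodogram regression of time series with long range dependence. *Ann. Statist.* **23** 1048–1072.

[13] Robinson, P.M. (1995). Gaussian semiparametric estimation of long range dependence. *Ann. Statist.* **23** 1630–1661.

[14] Shao, X. (2010). Nonstationarity-extended Whittle estimation. *Econometric Theory* **26** 1060–1087.

[15] Tsai, H., Rachinger, H. and Lin, E.M.H. (2015). Inference of seasonal long-memory time series with measurement error. *Scand. J. Stat.* **42** 137–154.

[16] Velasco, C. and Robinson, P.M. (2000). Whittle pseudo-maximum likelihood estimation for nonstationary time series. *J. Amer. Statist. Assoc.* **95** 1229–1243.

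[17] Wald, A. (1949). Note on the consistency of the maximum likelihood estimate. *Ann. Math. Statist.* **20** 595–601.
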